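\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}_q}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uq}{\mathfrak{u}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantum divided powers via coefficient quivers]
{Loewy Structure and de Rham Cohomology of Quantum Divided Powers
via Coefficient Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gu and Hu that, for $n\ge3$ and
$q$ a root of unity, the homogeneous components of the quantum divided
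power algebra $\A(n)$ and of its truncations $\A(n,\bfm)$ are
indecomposable and rigid $\uq_q(\mathfrak{sl}_n)$-modules, with Loewy
filtration given by the energy degree. The $\mathbb Z^n$-grading allows
indecomposability, socle and radical to be read from one directed graph
on the monomials. The Loewy layers are determined, including the sign
twists that occur when $q$ has even order. The quantum de Rham
cohomology modules are obtained from a contracting homotopy.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it 1.1.} In characteristic $p$, the submodules of a symmetric
power of the natural representation of a general linear group are
governed by the base-$p$ digits of the exponents of monomials (see Doty
\cite{Do} and Krop \cite{Kr}, and Thams \cite{Th} for the quantum
analogue). Weight spaces there have dimension one, so every submodule is
spanned by monomials. For the small quantum group
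$\uq_q(\mathfrak{sl}_n)$ this is no longer so. The generators $K_i$ have
finite order, composition factors repeat, and there are submodules with
no monomial basis.

\medskip
\noindent{\it 1.2.} Hu \cite{Hu} introduced the quantum divided power
algebra $\A(n)$ together with an action of $\uq_q(\mathfrak{sl}_n)$ on
it. Gu and Hu \cite{GH} then studied the homogeneous components of
$\A(n)$ and of its truncations $\A(n,\bfm)$. Their main theorem
(\cite{GH}, Theorems 3.8, 3.10 and 3.12) says that for $n\ge3$ these
modules are indecomposable and rigid, and that the ``energy degree''
defines their Loewy filtration. They also computed the associated quantum
de Rham cohomology (\cite{GH}, Theorems 4.6 and 4.8).

Their argument proceeds through explicit products of generators, a case
analysis of the extreme energy degrees, an ``intertwinedly-lifting''
procedure with quantum root vectors, and separate inductions for the
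socle and radical series. Feng, Hu and Rosso \cite{FHR} later treated
$\mathfrak{gl}(m|n)$ by a related lifting method, building on results of
\cite{GH}.

\medskip
\noindent{\it 1.3.} The proof given here starts from the observation that
arbitrary submodules never have to be examined. Each generator shifts the
exponents of monomials by a fixed vector. This alone forces the socle and
the radical to be spanned by monomials, and makes a module indecomposable
as soon as the graph of the action is connected (Lemma \ref{graded}). It
remains to draw the graph. After its strongly connected components are
contracted, it is the Hasse diagram of the box $\{0,\dots,m-1\}^n$
between two ranks (Lemma \ref{graph}). Simplicity of the composition
factors, indecomposability and both Loewy series all follow from this
picture (Theorem \ref{main}). Only the definitions of the modules are
taken from the literature.

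The tools have known origins. Lemma \ref{graded} is an elementary case of
the principle of Gordon and Green \cite{GG} that forgetting a grading
preserves socle, radical and indecomposability; we prove it directly. The
graph is a coefficient quiver in the sense of Ringel \cite{Ri}, and
Proposition \ref{dictionary} parallels the use of diagrams for
multiplicity-free modules (see \cite{Al}, \cite{Mu}). The energy degree
is due to \cite{GH}. Lemma \ref{graph} is the graph form of Propositions
3.3--3.6 there, and the two-step move in Lemma \ref{connected} also
occurs there. Our contribution is the reduction of the whole theorem to
this graph. The cohomology computation is the classical Koszul argument,
as for the Cartier isomorphism (cf.\ \cite{Ka}).

\medskip
\noindent{\it 1.4.} Section 2 fixes the modules and the notation. Section
3 proves the main theorem and derives its consequences. One point in the
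description of the layers in \cite{GH} needs a correction when $q$ has
even order (see Remark \ref{signs}). Section 4, which does not depend on
Section 3, determines the quantum de Rham cohomology (Theorem
\ref{derham}).

\section{Notation and earlier constructions}

\noindent{\it 2.1. The parameter.} Let $k$ be an algebraically closed
field of characteristic zero and $q\in k^*$ a root of unity, $q\ne\pm1$.
Put $[c]=(q^c-q^{-c})/(q-q^{-1})$, and let $\ell=\mathbf{char}(q)$ be the
least positive integer with $[\ell]=0$. Then $\zeta:=q^\ell=\pm1$, and
\begin{equation}\label{qint}
[c]=0\iff \ell\mid c,\qquad\quad [\ell c+r]=\zeta^c\,[r].
\end{equation}
Write $\ep_1,\dots,\ep_n$ for the standard basis of $\mathbb Z^n$ and
$|\alpha|=\sum_i\alpha_i$.

\medskip
\noindent{\it 2.2. Quantum divided powers.} Let
$\uq=\uq_q(\mathfrak{sl}_n)$ be the quotient of $U_q(\mathfrak{sl}_n)$ by
the relations $e_i^\ell=f_i^\ell=0$, $K_i^{2\ell}=1$ $(1\le i<n)$. The
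module $\A(n)$ of \cite[4.1]{Hu} has basis $x^{(\alpha)}$,
$\alpha\in\mathbb Z_{\ge0}^n$, with
\begin{equation}\label{action}
\begin{aligned}
e_i.\,x^{(\alpha)}&=[\alpha_i+1]\,x^{(\alpha+\ep_i-\ep_{i+1})},\\
f_i.\,x^{(\alpha)}&=[\alpha_{i+1}+1]\,x^{(\alpha-\ep_i+\ep_{i+1})},\\
K_i.\,x^{(\alpha)}&=q^{\alpha_i-\alpha_{i+1}}\,x^{(\alpha)}.
\end{aligned}
\end{equation}
Here $x^{(\beta)}=0$ if $\beta$ has a negative entry. For $m\ge1$, let
$\A(n,\bfm)$ be the span of the $x^{(\alpha)}$ with all
$\alpha_i\le m\ell-1$; it is a submodule because $[m\ell]=0$. For $m=1$
it is written $\A(n,\mathbf 1)$. A superscript $(s)$ denotes the
submodule spanned by the monomials with $|\alpha|=s$. Thus
$\A^{(s)}(n,\bfm)\ne0$ exactly when $0\le s\le N:=n(m\ell-1)$.

For a $\uq$-module $V$ and $\kappa\in\mathbb Z^n$, the \emph{sign twist}
$V^\kappa$ is the space $V$ on which $e_i$, $f_i$, $K_i$ act as
\[
\zeta^{\kappa_i}e_i,\qquad \zeta^{\kappa_{i+1}}f_i,\qquad
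\zeta^{\kappa_i-\kappa_{i+1}}K_i .
\]
These elements satisfy the defining relations of $\uq$, since
$\zeta^2=1$. If $q^\ell=1$, then $V^\kappa=V$.

\medskip
\noindent{\it 2.3. Quantum exterior algebra.} The algebra $\wedge_q(n)$
is generated by $dx_1,\dots,dx_n$ subject to $dx_i\wedge dx_i=0$ and
$dx_j\wedge dx_i=-q^{-1}dx_i\wedge dx_j$ for $i<j$. It has the basis
$dx_I=dx_{i_1}\wedge\dots\wedge dx_{i_s}$, where
$I=\{i_1<\dots<i_s\}$. It is a $\uq$-module algebra with
\[
e_i.\,dx_j=\delta_{i+1,j}\,dx_i,\qquad
f_i.\,dx_j=\delta_{ij}\,dx_{i+1},\qquad
K_i.\,dx_j=q^{\delta_{ij}-\delta_{i+1,j}}dx_j,
\]
for the coproduct $\Delta e_i=e_i\otimes K_i+1\otimes e_i$,
$\Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i$,
$\Delta K_i=K_i\otimes K_i$. It is needed only in Section 4.

\medskip
\noindent{\it 2.4. Convention.} As in \cite{GH}, we take $n\ge3$ and
$\ell\ge3$. A \emph{Loewy filtration} is a filtration of minimal length
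with semisimple layers; the socle series and the radical series are
examples. A module is \emph{rigid} if these two series coincide.

\section{Indecomposability, Loewy filtration and rigidity}

\noindent{\it 3.1. Monomial modules and their graphs.} Assign to $e_i$,
$f_i$, $K_i^{\pm1}$ the degrees $\ep_i-\ep_{i+1}$, $\ep_{i+1}-\ep_i$,
$0$. Call a $\uq$-module $V$ \emph{monomial} if it is given with a basis
$(v_\alpha)$, indexed by a finite set $X\subset\mathbb Z^n$, such that
$g.\,v_\alpha\in k\,v_{\alpha+\deg g}$ for each generator $g$ (with
$v_\beta=0$ for $\beta\notin X$). Its \emph{graph} has vertex set $X$,
and an arrow $\alpha\to\beta$ whenever some $e_i$ or $f_i$ sends
$v_\alpha$ to a nonzero multiple of $v_\beta$.

The span $V_Y$ of the $v_\alpha$ with $\alpha\in Y$ is a submodule if and
only if $Y$ is \emph{closed}, that is, no arrow leaves $Y$. In that case
$V_Y$ and $V/V_Y$ are monomial, and their graphs are the induced
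subgraphs on $Y$ and $X\setminus Y$. The word ``connected'' refers to the
underlying undirected graph.

\begin{lemm}\label{graded}
Let $V\neq0$ be a monomial module.

$(1)$ $\Soc V$ and $\Rad V$ are spanned by basis vectors.

$(2)$ If the graph of $V$ is connected, then $V$ is indecomposable.
\end{lemm}

\begin{proof}
(1) Choose distinct primes $p_1,\dots,p_n$ and define
$Dv_\alpha=p_1^{\alpha_1}\cdots p_n^{\alpha_n}v_\alpha$. Conjugation by
$D$ multiplies the action of each generator by a nonzero scalar. Hence
$W\mapsto DW$ is an automorphism of the lattice of submodules. It fixes
the sum of the minimal submodules and the intersection of the maximal
ones. Since $D$ has distinct eigenvalues, a $D$-stable subspace is
spanned by basis vectors.

(2) Let $\phi$ be an idempotent endomorphism of the module $V$. Write
$\phi=\sum_{\delta\in\mathbb Z^n}\phi_\delta$ with
$\phi_\delta v_\alpha\in k\,v_{\alpha+\delta}$. The generators are
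homogeneous, so each $\phi_\delta$ commutes with them. A diagonal
endomorphism has equal entries at the two ends of every arrow, and is
therefore a scalar. This applies to $\phi_0$ and to each
$\phi_\delta\phi_{-\delta}$. For $\delta\ne0$ the map $\phi_\delta$ is
nilpotent, as $X$ is finite, so the scalar $\phi_\delta\phi_{-\delta}$
is $0$. The degree-zero part of $\phi^2=\phi$ now reads
$\phi_0^2=\phi_0$, whence $\phi_0=0$ or $1$. In characteristic zero,
$\operatorname{rank}\phi=\tr\phi=\tr\phi_0\in\{0,\dim V\}$. Thus
$\phi=0$ or $1$.
\end{proof}

Two vertices belong to the same \emph{class} if each can be reached from
the other along arrows. A closed set is a union of classes.

\begin{prop}\label{dictionary}
Let $V\ne0$ be a monomial module.

$(1)$ If there is only one class, then $V$ is simple.

$(2)$ $V$ is semisimple if and only if no arrow joins two different
classes.

$(3)$ $\Soc V$ is spanned by the classes that no arrow leaves, and
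$\Rad V$ by the classes that some arrow enters from another class.
\end{prop}

\begin{proof}
(1) By Lemma \ref{graded} (1), $\Soc V=V_Y$ with $Y$ closed and
nonempty, so $Y=X$. Thus $V$ is semisimple. It is also indecomposable,
by Lemma \ref{graded} (2).

(2) If no arrow joins different classes, then $V$ is the direct sum of
their spans, which are simple by (1). Conversely, let $V$ be semisimple
and let $Y$ be a connected component. Then $V_Y$ is semisimple and
indecomposable, hence simple. The vertices reachable from a given
$\alpha\in Y$ form a closed set, which must be all of $Y$. So $Y$ is a
single class.

(3) By Lemma \ref{graded} (1), the socle is $V_Y$ for the largest closed
$Y$ with $V_Y$ semisimple, and the radical is $V_Y$ for the smallest
closed $Y$ with $V/V_Y$ semisimple. For closed $Y$, part (2) shows that
$V_Y$ is semisimple exactly when no arrow leaves any class in $Y$, and
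that $V/V_Y$ is semisimple exactly when no arrow enters any class outside
$Y$. The two unions of classes in the statement are closed, so they are
the required sets.
\end{proof}

\noindent{\it 3.2. The graph of $\A^{(s)}(n,\bfm)$.} Fix $0\le s\le N$
and put $M=\A^{(s)}(n,\bfm)$. This is a monomial module. Write each
exponent as
\[
\alpha=\ell\kappa+r,\qquad \kappa\in\{0,\dots,m-1\}^n,\quad
r\in\{0,\dots,\ell-1\}^n .
\]
The number $|\kappa|$ is the \emph{energy degree} of $x^{(\alpha)}$. Let
$C_\kappa$ be the set of exponents of $M$ with a given $\kappa$. It is
nonempty if and only if $0\le s-\ell|\kappa|\le n(\ell-1)$, that is,
$a\le|\kappa|\le b$, where
\begin{equation}\label{ab}
a=\max\Bigl\{0,\Bigl\lceil\frac{s-n(\ell-1)}{\ell}\Bigr\rceil\Bigr\},
\qquad
b=\min\Bigl\{n(m-1),\Bigl\lfloor\frac s\ell\Bigr\rfloor\Bigr\}.
\end{equation}
(These are $E(s)_0$ and $E(s)$ in \cite{GH}.) Set
\[
\K_h=\bigl\{\kappa\in\{0,\dots,m-1\}^n\bigm| |\kappa|=h\bigr\},\qquad
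\K=\K_a\cup\dots\cup\K_b .
\]
For $0\le t\le n(\ell-1)$, let $\rho(t)$ be the unique vector in
$\{0,\dots,\ell-1\}^n$ with sum $t$ in which every entry smaller than
$\ell-1$ is followed only by zeros.

\begin{lemm}\label{graph}
The classes of $M$ are the sets $C_\kappa$, $\kappa\in\K$. For distinct
$\kappa,\kappa'\in\K$, there is an arrow from $C_\kappa$ to $C_{\kappa'}$
if and only if $\kappa'=\kappa-\ep_j$ for some $j$.
\end{lemm}

\begin{proof}
By \eqref{qint} and \eqref{action}, the arrows are
\[
\alpha\longrightarrow\alpha+\ep_i-\ep_j,\qquad\text{where }\
|i-j|=1,\quad \alpha_j>0,\quad r_i<\ell-1 .
\]
If $r_j>0$, such an arrow stays in $C_\kappa$, and the reverse arrow
exists as well. If $r_j=0$, it goes from $C_\kappa$ to
$C_{\kappa-\ep_j}$. Since no arrow raises $|\kappa|$, each class lies in
a single $C_\kappa$.

Put $t=s-\ell|\kappa|$. Starting anywhere in $C_\kappa$, move a unit from
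$r_{i+1}$ to $r_i$ as long as there is an $i$ with $r_i<\ell-1$ and
$r_{i+1}>0$. Each move lowers $\sum_i i\,r_i$, so the process stops, and
it can stop only at $r=\rho(t)$. The moves are reversible, so $C_\kappa$
is one class.

Finally, suppose that $\kappa$ and $\kappa-\ep_j$ both lie in $\K$. Then
$t+\ell\le n(\ell-1)$, that is,
\[
0\le t\le(\ell-2)+(n-2)(\ell-1).
\]
Choose $i$ with $|i-j|=1$. By this inequality there is an
$r\in\{0,\dots,\ell-1\}^n$ with $|r|=t$, $r_j=0$ and $r_i\le\ell-2$. As
$\kappa_j>0$, an arrow leads from $\ell\kappa+r$ into
$C_{\kappa-\ep_j}$.
\end{proof}

\begin{lemm}\label{connected}
If $a=b$, then $a=0$ or $a=n(m-1)$. In all cases the graph of $M$ is
connected.
\end{lemm}

\begin{proof}
Since $n\ge3$, we have $n(\ell-1)\ge2\ell-1$. So the integers $h$ with
$0\le s-\ell h\le n(\ell-1)$ form an interval with at least two elements,
and $\{a,\dots,b\}$ is its intersection with $\{0,\dots,n(m-1)\}$. If
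$a=b$, then $a$ must be an endpoint of the latter, and there is only one
class.

Let $a<b$. By Lemma \ref{graph}, every class leads to one indexed by
$\K_a$. Given $\kappa\ne\kappa'$ in $\K_a$, choose $i,j$ with
$\kappa_i<\kappa_i'$ and $\kappa_j>\kappa_j'$. There are arrows
\[
C_\kappa\longleftarrow C_{\kappa+\ep_i}\longrightarrow
C_{\kappa+\ep_i-\ep_j},
\]
and replacing $\kappa$ by $\kappa+\ep_i-\ep_j\in\K_a$ lowers
$\sum_u|\kappa_u-\kappa'_u|$. Repeating this step connects $C_\kappa$ to
$C_{\kappa'}$.
\end{proof}

\noindent{\it 3.3. Loewy series and Loewy layers.} Let $M_h$ be the span
of the monomials in $M$ of energy degree at most $h$. By Lemma
\ref{graph} these are submodules:
\begin{equation}\label{filt}
0=M_{a-1}\subset M_a\subset M_{a+1}\subset\dots\subset M_b=M .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge3$, $\mathbf{char}(q)=\ell\ge3$, $m\ge1$ and $0\le s\le N$. The
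$\uq_q(\mathfrak{sl}_n)$-module $M=\A^{(s)}(n,\bfm)$ has the following
properties.

$(1)$ $M$ is indecomposable.

$(2)$ The filtration \eqref{filt} is both the socle series and the
radical series of $M$. Hence it is a Loewy filtration, $M$ is rigid, and
the Loewy length is $b-a+1$.

$(3)$ For $a\le h\le b$,
\[
M_h/M_{h-1}=\bigoplus_{\kappa\in\K_h}L_\kappa,\qquad
L_\kappa\cong\A^{(s-\ell h)}(n,\mathbf 1)^{\kappa},
\]
where $L_\kappa$ is spanned by the images of the $x^{(\alpha)}$ with
$\alpha\in C_\kappa$. Each $L_\kappa$ is simple, and the image of
$x^{(\ell\kappa+\rho(s-\ell h))}$ is a highest weight vector of it. If
$q^\ell=1$, the layer is a direct sum of $\#\K_h$ copies of
$\A^{(s-\ell h)}(n,\mathbf 1)$.
\end{theorem}

\begin{proof}
(1) Combine Lemma \ref{connected} with Lemma \ref{graded} (2).

(2) Let $a\le h\le b$. The classes of $M/M_{h-1}$ are the $C_\kappa$ with
$h\le|\kappa|\le b$. By Lemma \ref{graph}, an arrow of this quotient
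leaves $C_\kappa$ exactly when $|\kappa|>h$, because such a $\kappa$ has
a positive coordinate. The classes of $M_h$ are the $C_\kappa$ with
$a\le|\kappa|\le h$. An arrow of $M_h$ enters $C_\kappa$ exactly when
$|\kappa|<h$, because such a $\kappa$ has a coordinate smaller than
$m-1$. Proposition \ref{dictionary} (3) therefore gives
\[
\Soc(M/M_{h-1})=M_h/M_{h-1},\qquad \Rad M_h=M_{h-1}.
\]

(3) No arrow joins two classes of the same energy degree. So the layer is
the direct sum of the $L_\kappa$, and these are simple by Proposition
\ref{dictionary} (1). In $L_\kappa$, the arrows with $r_j=0$ are absent.
Hence, by \eqref{qint} and \eqref{action}, the map
$x^{(\ell\kappa+r)}+M_{h-1}\mapsto x^{(r)}$ is an isomorphism onto the
stated twist. Every $e_i$ kills $x^{(\rho(t))}$, since for each $i$
either $\rho(t)_i=\ell-1$ or $\rho(t)_{i+1}=0$.
\end{proof}

\noindent{\it 3.4. Consequences.} We record the remaining assertions of
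\cite[Theorem 3.8, Corollaries 3.11 and 3.13]{GH}. Let $P_u(t)$ be the
coefficient of $z^t$ in $(1-z^u)^n(1-z)^{-n}$, so that
\[
P_u(t)=\sum_{j=0}^{\lfloor t/u\rfloor}(-1)^j\binom nj
\binom{n+t-ju-1}{n-1}.
\]
It counts the vectors in $\{0,\dots,u-1\}^n$ with sum $t$.

\begin{coro}
$(1)$ The monomials of energy degree $a$ span $\Soc M$, and those of
energy degree $b$ generate $M$.

$(2)$ $M$ is simple if and only if $m=1$, or $s<\ell$, or $s>N-\ell$.

$(3)$ $\Soc M$ is non-simple if and only if $n(\ell-1)<s\le N-\ell$.

$(4)$ $\#\K_h=P_m(h)$, and
$\dim M=P_{m\ell}(s)=\sum_{h=a}^{b}P_m(h)\,P_\ell(s-\ell h)$.

$(5)$ Every $\A^{(s)}(n)$ is indecomposable and rigid, with the Loewy
filtration and layers of Theorem {\rm\ref{main}} for any $m>s/\ell$.
\end{coro}

\begin{proof}
Part (1) follows from $\Soc M=M_a$ and $\Rad M=M_{b-1}$. If $m=1$, there
is a single class, and (2), (3) are clear. Let $m\ge2$. By \eqref{ab},
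\[
b=0\iff s<\ell,\qquad a=0\iff s\le n(\ell-1),\qquad
a=n(m-1)\iff s>N-\ell .
\]
By the theorem, $M$ is simple exactly when $a=b$, so (2) follows from
Lemma \ref{connected}. The socle has $\#\K_a$ simple summands, and
$\#\K_a>1$ exactly when $0<a<n(m-1)$; this is (3). For (4), add the
dimensions of the layers. For (5), note that
$\A^{(s)}(n)=\A^{(s)}(n,\bfm)$ when $m\ell>s$.
\end{proof}

\begin{remark}\label{signs}
In \cite[Theorem 3.10]{GH} each layer is described as a sum of copies of
one module $\A^{(t)}(n,\mathbf 1)$. When $q^\ell=-1$, this holds only up
to the twists in Theorem \ref{main} (3). For example, take $n=3$, $m\ge2$
and $s=\ell$. The top layer is spanned by the images of
$x^{(\ell\ep_1)}$, $x^{(\ell\ep_2)}$, $x^{(\ell\ep_3)}$, on which
$(K_1,K_2)$ acts by $(-1,1)$, $(-1,-1)$, $(1,-1)$. These are three
pairwise non-isomorphic modules, and none is the trivial module
$\A^{(0)}(3,\mathbf 1)$.
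\end{remark}

\section{Quantum de Rham cohomology}

\noindent{\it 4.1. The $q$-differential.} Following \cite{GH}, put
$\Omega_q(n)=\A(n)\otimes\wedge_q(n)$ and
$\Omega_q(n,\bfm)=\A(n,\bfm)\otimes\wedge_q(n)$, graded by the degree in
$\wedge_q(n)$. On both, define
\[
d\bigl(x^{(\alpha)}\otimes\omega\bigr)
=\sum_{j=1}^n c_j(\alpha)\,x^{(\alpha-\ep_j)}\otimes dx_j\wedge\omega,
\qquad c_j(\alpha)=q^{-(\alpha_1+\dots+\alpha_{j-1})}.
\]
Write $\ep_I=\sum_{i\in I}\ep_i$, and give $x^{(\alpha)}\otimes dx_I$ the
\emph{weight} $\gamma=\alpha+\ep_I\in\mathbb Z^n$. The map $d$ preserves
weights. The generators $e_i$, $f_i$ shift weights by
$\pm(\ep_i-\ep_{i+1})$, and $K_i$ acts on weight $\gamma$ by
$q^{\gamma_i-\gamma_{i+1}}$.

\begin{lemm}\label{linear}
The map $d$ is a homomorphism of $\uq$-modules.
\end{lemm}

\begin{proof}
It commutes with the $K_i$. Multiplication in $\wedge_q(n)$ is a module
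map, so it is enough to test $e_i$ and $f_i$ on $x^{(\alpha)}\otimes1$.
Write $c_j=c_j(\alpha)$, so that $c_{i+1}=q^{-\alpha_i}c_i$.

Let $\beta=\alpha+\ep_i-\ep_{i+1}$. The coefficient of
$x^{(\beta-\ep_j)}\otimes dx_j$ in $d(e_i.\,x^{(\alpha)})$ is
$q^{-\delta_{j,i+1}}c_j[\alpha_i+1]$. In $e_i.\,dx^{(\alpha)}$, the
coproduct gives this value directly if $j\ne i$, and for $j=i$ it gives
\[
c_i\,q\,[\alpha_i]+c_{i+1}=c_i\,[\alpha_i+1].
\]

Now let $\beta=\alpha-\ep_i+\ep_{i+1}$. The coefficient of
$x^{(\beta-\ep_j)}\otimes dx_j$ in $d(f_i.\,x^{(\alpha)})$ is
$q^{\delta_{j,i+1}}c_j[\alpha_{i+1}+1]$. In $f_i.\,dx^{(\alpha)}$, the
coproduct gives this value directly if $j\ne i+1$, and for $j=i+1$ it
gives
\[
c_{i+1}[\alpha_{i+1}]+c_i\,q^{\alpha_{i+1}-\alpha_i+1}
=q\,c_{i+1}[\alpha_{i+1}+1].\qedhere
\]
\end{proof}

\noindent{\it 4.2. The cohomology modules.} For
$I\subseteq\{1,\dots,n\}$, put $z_I=x^{((m\ell-1)\ep_I)}\otimes dx_I$.

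\begin{theorem}\label{derham}
One has $d^2=0$, and the following hold for $0\le s\le n$.

$(1)$ The classes $[z_I]$ with $\#I=s$ form a basis of
$H^s(\Omega_q(n,\bfm))$, which therefore has dimension $\binom ns$.

$(2)$ All $e_i$ and $f_i$ kill $[z_I]$. The generator $K_i$ acts on
$[z_I]$ by $\zeta^m$ if exactly one of $i$, $i+1$ lies in $I$, and by $1$
otherwise. Thus $H^s(\Omega_q(n,\bfm))$ is a direct sum of $\binom ns$
one-dimensional sign-trivial modules, all trivial if $q^\ell=1$ or $m$ is
even.

$(3)$ $H^0(\Omega_q(n))=k$, and $H^s(\Omega_q(n))=0$ for $s>0$.
\end{theorem}

\begin{proof}
Fix a weight $\gamma$ of $\Omega_q(n,\bfm)$, so that
$0\le\gamma_j\le m\ell$ for all $j$. Set
\[
F=\{j\mid\gamma_j=m\ell\},\qquad G=\{j\mid0<\gamma_j<m\ell\}.
\]
The weight space has the basis
$\omega_I=x^{(\gamma-\ep_I)}\otimes dx_I$, where
$F\subseteq I\subseteq F\cup G$. For $j\notin I$, let $\nu(j,I)$ be the
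number of $i\in I$ with $i<j$. Then
\[
c_j(\gamma-\ep_I)=q^{\nu(j,I)}c_j(\gamma),\qquad
dx_j\wedge dx_I=(-q^{-1})^{\nu(j,I)}dx_{I\cup\{j\}}.
\]
The powers of $q$ cancel, leaving
\[
d\omega_I=\sum_{j\in G\setminus I}(-1)^{\nu(j,I)}c_j(\gamma)\,
\omega_{I\cup\{j\}} .
\]
Identify $\omega_I$ with the monomial $y_I$ of the ordinary exterior
algebra on $y_1,\dots,y_n$. Then $d$ is left multiplication by
$\sum_{j\in G}c_j(\gamma)y_j$, so $d^2=0$.

If $G$ contains an index $j$, the contraction
$\iota=\partial/\partial y_j$ preserves the weight space and satisfies
$d\iota+\iota d=c_j(\gamma)\ne0$. Such a weight contributes no
cohomology. If $G=\varnothing$, then $\gamma=m\ell\,\ep_F$ and the weight
space is the line $k\,z_F$, on which $d=0$. This proves (1).

By Lemma \ref{linear}, $\uq$ acts on the cohomology. All weights of the
cohomology lie in $m\ell\,\mathbb Z^n$, so no two of them differ by
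$\ep_i-\ep_{i+1}$. Hence $e_i$ and $f_i$ act as zero. The action of $K_i$
is read from the weight $m\ell\,\ep_I$, and (2) follows.

For $\Omega_q(n)$ the same computation applies with $F=\varnothing$ and
$G=\{j\mid\gamma_j>0\}$. Only $\gamma=0$ contributes, which gives (3).
\end{proof}

\end{document}
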